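\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mfld}{\mathrm{Mfld}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\PShN}{\mathrm{PSh}^{\mathbb{N}}}
\newcommand{\Cosp}{\mathrm{Cosp}}
\newcommand{\Pro}{\mathrm{Pro}(\mathcal{S})}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\bordEnd}{\mathrm{End}_{\mathrm{bord}}}
\newcommand{\proEnd}{\mathrm{End}_{\mathrm{pro}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

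\title{Pro-ends detect isotopy equivalences outside dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mezher has shown that the pro-homotopy type of the end of a smooth $d$-manifold factors functorially through a bordism-end. We prove that the comparison functor from bordism-ends to pro-ends is conservative if and only if $d\neq4$. For $d\ne4$ this gives a homotopical criterion for a codimension zero embedding to be isotopic to a diffeomorphism, with no tameness, orientability or irreducibility hypothesis. As an application we show, in every dimension, that such an embedding is a homotopy equivalence if and only if its product with the real line is isotopic to a diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon M\hookrightarrow N$ be an embedding of smooth $d$-manifolds with empty boundary, and regard $M$ as an open subset of $N$. Compact exhaustions $\{K_i\}$ of $M$ and $\{L_i\}$ of $N$ with $K_i\subset\Int L_i$ give a cospan of pro-spaces
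\begin{equation}\label{eq:cospan}
\{M\setminus K_i\}\longrightarrow\{N\setminus K_i\}\longleftarrow\{N\setminus L_i\}.
\end{equation}
Mezher \cite[Theorem A]{Mez} promotes this assignment to a functor $\proEnd$ on the $\infty$-category $\Mfld_d$ of manifolds and embeddings, and factors it as
\[
\Mfld_d\xrightarrow{\ \bordEnd\ }\PShN(\Bord_d)\xrightarrow{\ c_d\ }\Cosp(\Pro).
\]
The middle term is the bordism $\infty$-category with sequential colimits freely adjoined. The \emph{bordism-end} $\bordEnd(M)$ is the sequence of closed manifolds $\partial K_i$ and the bordisms between them. It retains the smooth structure near infinity, whereas the comparison functor $c_d$ retains only homotopy types. What $c_d$ detects is not addressed in \cite{Mez}. We have three aims:
\begin{enumerate}[label=Objective (\roman*),leftmargin=*]
\item Decide in which dimensions $c_d$ is conservative, that is, reflects equivalences.
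\item Give a checkable criterion for $f$ to be isotopic to a diffeomorphism.
\item Determine when $f\times\mathrm{id}_\R$ is isotopic to a diffeomorphism.
\end{enumerate}

The first is settled as follows (see Theorem \ref{thm:conservative}).

\begin{bigthm}\label{thmA}
The functor $c_d\colon\PShN(\Bord_d)\to\Cosp(\Pro)$ is conservative if and only if $d\neq4$. The same holds for $\proEnd$.
\end{bigthm}

Combined with the description of the core of $\Mfld_d$ in \cite[\S3.1]{Mez}, this says that
\[
\begin{tikzcd}
\bigsqcup_{[W]}\mathrm{BDiff}(W)\arrow[hook]{r}\arrow{d}&\Mfld_d\arrow{d}{\proEnd}\\
\Pro^\simeq\arrow[hook]{r}&\Cosp(\Pro)
\end{tikzcd}
\]
is a pullback of $\infty$-categories exactly when $d\ne4$. The theorem concerns morphisms, and has no analogue for objects: there are non-homeomorphic contractible open manifolds of the same proper homotopy type \cite{Kim}.

\subsection{A criterion for embeddings}
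Theorem \ref{thmA} follows from our answer to Objective (ii), which only looks at fundamental groupoids on the right leg of \eqref{eq:cospan} (see Theorem \ref{thm:criterion}).

\begin{bigthm}\label{thmB}
For $d\neq4$ and an embedding $f\colon M\hookrightarrow N$ in $\Mfld_d$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $f$ is isotopic, through embeddings, to a diffeomorphism.
\item Both legs of \eqref{eq:cospan} are equivalences of pro-spaces.
\item $M\setminus K\to N\setminus K$ is a homotopy equivalence for all compact $K\subset M$, and the right leg of \eqref{eq:cospan} is an equivalence on pro-fundamental groupoids, in the sense of Definition \ref{def:E}.
\end{enumerate}
\end{bigthm}

The closest earlier results concern tame ends. For $M=\R^d$ one recovers the characterisation of Euclidean space by Stallings \cite{Sta} for $d\ge5$ and, given the Poincar\'e conjecture, by Edwards \cite{Edw} for $d=3$. For $M$ the interior of a compact submanifold and $d\geq 5$, the statement is a form of Siebenmann's open collar theorem \cite{Sie}. Guillou and H\"ahl \cite{GH} give homotopy criteria for recognising open regular neighbourhoods. In Theorem \ref{thmB} the ends of both manifolds are arbitrary.

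For $d\geq5$ we follow Stallings' scheme of engulfing a skeleton from one side and the dual skeleton from the other. This is unavailable for $d=3$, where most of the work lies. There we use Dehn's lemma on one side and engulf incompressible surfaces on the other. The compression procedure is that of McMillan \cite{McM} and of Brin and Thickstun \cite{BT}, whose end reductions of irreducible manifolds have a similar engulfing property. We also adapt Waldhausen's product region argument \cite{Wal}, and the treatment of spheres by Laudenbach \cite{Lau} and Hatcher \cite{Hat}.

\subsection{Products with the real line}
For Objective (iii) no dimension is exceptional and no condition at infinity remains (see Theorem \ref{thm:product}).

\begin{bigthm}\label{thmC}
For every $d$, an embedding $f\colon M\hookrightarrow N$ in $\Mfld_d$ is a homotopy equivalence if and only if $f\times\mathrm{id}_\R$ is isotopic to a diffeomorphism $M\times\R\cong N\times\R$.
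\end{bigthm}

Mazur's stable equivalence theorem \cite{Maz} treats tangential homotopy equivalences of compact manifolds, at the cost of a Euclidean factor of large dimension. Theorem \ref{thmC} says that for embeddings one factor is enough, and by Remark \ref{rem:sharp} it is needed. The case $M=\R^d$ is the theorem of McMillan \cite{McM} and Stallings \cite{Sta} that a contractible open manifold times $\R$ is Euclidean. Guilbault \cite{Gui} generalised that theorem differently: for $d\ge5$, the product $N\times\R$ is homeomorphic to the interior of a compact manifold if and only if $N$ has finite homotopy type. We use his description of the neighbourhoods of infinity of $N\times\R$.

\section{Categorical preliminaries}

Manifolds are smooth and second countable, and need not be connected or orientable. A \emph{region} is a compact codimension zero submanifold; corners are rounded without comment.

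We use three facts from \cite{Mez}.
\begin{enumerate}[label=(M\arabic*)]
\item There is an equivalence $\Mfld_d\simeq\PShN(\Bord_d)_{\emptyset/}$ under which $\bordEnd$ is the forgetful functor. It sends an inclusion of regions $K\subset\Int L$ to the bordism $L\setminus\Int K$ (\S4 there).
\item Every morphism of $\PShN(\Bord_d)$ is the colimit of a map of sequences $\{P_i\}\to\{Q_i\}$ in $\Bord_d$. Its image under $c_d$ is the cospan of towers
\[
\{[P_i,P_\infty)\}\to\{[P_i,Q_\infty)\}\leftarrow\{[Q_i,Q_\infty)\},
\]
where $[P_i,Q_\infty)$ is the union over $j$ of the composite bordisms from $P_i$ to $Q_j$, and similarly for the other terms (\S2.1 and \S5 there).
\item An embedding is invertible in $\Mfld_d$ if and only if it is isotopic to a diffeomorphism (Lemma 3.6 there, following Agol \cite{Ago}).
\end{enumerate}
By (M1) and (M2), $\proEnd(f)$ is the cospan \eqref{eq:cospan}. A cospan is invertible precisely when both of its legs are.

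\subsection{The pro-end of an embedding}
Fix $f\colon M\subset N$. A \emph{level} is a pair $\lambda=(K,L)$ of regions with $K\subset M$ and $K\subset\Int L\subset N$. We put
\[
W_\lambda=N\setminus\Int K,\qquad U_\lambda=N\setminus\Int L.
\]
The pair $(W_\lambda,U_\lambda)$ is a finite relative CW complex. We write $(K,L)<(K',L')$ if $K\subset\Int K'$ and $L\subset\Int L'$. For a level $\lambda_i$ we abbreviate the associated spaces to $K_i,L_i,W_i,U_i$.

\begin{dfn}\label{def:E}
The conditions in Theorem \ref{thmB}(iii) are the following.
\begin{enumerate}[label=(E\arabic*)]
\item For every compact $K\subset M$, the map $M\setminus K\to N\setminus K$ is a homotopy equivalence.
\item For every level $\lambda$ there is a level $\mu>\lambda$ such that
\begin{enumerate}[label=(\alph*)]
\item every point of $W_\mu$ can be joined to $U_\lambda$ in $W_\lambda$, and every path in $W_\mu$ with ends in $U_\mu$ is homotopic in $W_\lambda$, rel ends, into $U_\lambda$;
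\item every loop in $U_\mu$ which is null-homotopic in $W_\mu$ is null-homotopic in $U_\lambda$.
\end{enumerate}
\end{enumerate}
\end{dfn}

For compact $K\subset K'\subset M$, the open cover $N\setminus K=(M\setminus K)\cup(N\setminus K')$ exhibits $M\setminus K\to N\setminus K$ as a homotopy pushout of $M\setminus K'\to N\setminus K'$. So it is enough to check (E1) for a cofinal family of $K$.

\begin{lem}\label{lem:translate}
If $\proEnd(f)$ is invertible, then $f$ satisfies (E1) and (E2).
\end{lem}

\begin{proof}
Fix $i$. Pushouts of towers in $\Pro$ are computed levelwise. By the preceding observation, the map of constant pro-spaces $M\setminus K_i\to N\setminus K_i$ is therefore a pushout of the left leg of \eqref{eq:cospan}. It is thus an equivalence, which gives (E1).

Since $\{U_j\}\to\{W_j\}$ is an equivalence, the square mapping it to $U_i\to W_i$ has a diagonal filler. The space of fillers is a finite limit of spaces of maps into constant pro-objects. It is therefore the colimit over $j$ of the spaces of fillers for the squares mapping $U_j\to W_j$ to $U_i\to W_i$, and one of these is non-empty. For such a $j$, the space $W_j$ deforms in $W_i$, rel $U_j$, into $U_i$. This implies (E2).
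\end{proof}

\subsection{From embeddings to bordism-ends}
Not every object of $\PShN(\Bord_d)$ is the end of a manifold with empty boundary. Duality in the bordism category removes this difficulty.

\begin{lem}\label{lem:reduce}
The functor $c_d$ is conservative if and only if $\proEnd$ is.
\end{lem}

\begin{proof}
By (M1), $\bordEnd$ is conservative, which gives one direction. Conversely, suppose that $\proEnd$ is conservative, and let $g\colon X\to Y$ be a morphism with $c_d(g)$ invertible. We must show that $\Map(S,g)$ is an equivalence for each closed $(d-1)$-manifold $S$.

The object $S$ is self-dual for disjoint union, so $\Map(S,P)\simeq\Map(\emptyset,S\sqcup P)$ naturally in $P\in\Bord_d$. Extending $S\sqcup-$ by sequential colimits, we get $\Map(S,g)\simeq\Map(\emptyset,S\sqcup g)$. If the target of this map is empty, we are done. Otherwise there is a morphism $\emptyset\to S\sqcup X$, because all the terms of a diagram representing $g$ as in (M2) are bordant. By (M1), $S\sqcup g\simeq\bordEnd(f)$ for an embedding $f$. By (M2), $c_d(S\sqcup g)$ arises from $c_d(g)$ by adding the constant pro-space $S$ to all three terms, so it is invertible. Hence $f$ is invertible, and so is $S\sqcup g$.
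\end{proof}

\section{Engulfing in high dimensions}

We say that a compact subset of $N$ \emph{can be engulfed (rel $K$)} if it is carried into $M$ by a compactly supported ambient isotopy of $N$ (which is stationary on $K$). We call $f$ \emph{engulfing} if, for every compact $K\subset M$, every compact subset of $N$ can be engulfed rel $K$. The goal of this section is the following.

\begin{prop}\label{prop:high}
If $d\geq5$ and $f$ satisfies (E1) and (E2), then $f$ is engulfing.
\end{prop}

The lemmas leading up to it hold in all dimensions. The first one is a standard limiting argument.

\begin{lem}\label{lem:limit}
An engulfing embedding is isotopic to a diffeomorphism.
\end{lem}

\begin{proof}
Choose exhaustions $\{K_n\}$ of $M$ and $\{L_n\}$ of $N$ with $L_0=\emptyset$, and put $f_0=f$. Suppose that $f_n$ is the composite of $f$ with a diffeomorphism of $N$, and that its image contains $L_n$. Then $f_n$ is engulfing, so there is an isotopy $g_t$ rel $f_n(K_n)\cup L_n$ with $g_1(L_{n+1})\subset f_n(M)$. Put $f_{n+t}=g_t^{-1}f_n$ for $t\in[0,1]$. For $s\geq n$ the family $f_s$ is stationary on $K_n\cup f_n^{-1}(L_n)$. It therefore extends to $s=\infty$ as an isotopy of embeddings, and $f_\infty$ is surjective.
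\end{proof}

\subsection{Consequences of duality}

\begin{lem}\label{lem:duality}
Let $K_0\subset M$ be a possibly empty region such that $M\setminus K_0\to N\setminus K_0$ is a homotopy equivalence. Let tildes denote preimages in the universal covers of the components of $N\setminus\Int K_0$. For every level $\lambda=(K,L)$ with $K_0\subset K$ there is a level $\mu>\lambda$ such that
\[
H_*(\wt W_\mu,\wt U_\mu)\longrightarrow H_*(\wt W_\lambda,\wt U_\lambda)
\]
is zero.
\end{lem}

\begin{proof}
Only finitely many components meet $L$, so we may work in one of them, intersecting all spaces with it. Let $\pi$ be its fundamental group and $w$ its orientation character. Poincar\'e--Lefschetz duality gives
\[
H_k(\wt W_\lambda,\wt U_\lambda)\cong H^{d-k}(L,K;\Z\pi^w),
\]
naturally in the level. The complex $C_*(L,K;\Z\pi)$ is chain equivalent to a finite free complex. The colimit of these complexes over all levels computes $H_*(N\setminus K_0,M\setminus K_0;\Z\pi)=0$. So the map from $C_*(L,K;\Z\pi)$ to the colimit is null-homotopic, and by finiteness so is the map to $C_*(L',K';\Z\pi)$ for some $\mu=(K',L')$. Now dualise.
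\end{proof}

\begin{lem}\label{lem:skeleton}
Assume (E1) and (E2). For every level $\lambda$ there is a level $\mu>\lambda$ such that the relative $2$-skeleton of $(W_\mu,U_\mu)$ deforms in $W_\lambda$, rel $U_\mu$, into $U_\lambda$.
\end{lem}

\begin{proof}
We deform the cells in order of dimension, using the homotopy extension property and moving to a smaller level at each step. Condition (E2a) handles cells of dimension $0$ and $1$. It remains to find, for each $\lambda_0$, a level $\lambda_3$ such that every map $x\colon(D^2,S^1)\to(W_3,U_3)$ is homotopic in $W_0$, rel boundary, into $U_0$.

Choose $\lambda_0<\lambda_1<\lambda_2$ with consecutive levels as in (E2). Choose $\lambda_3>\lambda_2$ by Lemma \ref{lem:duality}, applied to the universal covers of the components of $W_2$. A lift of $x$ is then homologous in $\wt W_2$ to a $2$-chain $z$ in $\wt U_2$ with the same boundary.

By (E2b), the loop $\partial x$ bounds a disc $y$ in $U_1$, and each component of $\wt U_2$ lifts to the universal cover of a component of $U_1$. Split $z$ according to the components of $\wt U_2$, and subtract $y$ from the part with boundary $\partial x$. We obtain $2$-cycles in simply connected covers of components of $U_1$, and these are spherical. Now map everything to the universal cover of $W_1$ and apply the Hurewicz theorem. It shows that the class of $x\cup y$ in $\pi_2(W_1)$ is a sum of spheres in $U_1$, joined to the base point by paths in $W_1$. By (E2a) these paths deform in $W_0$ into $U_0$. So $x\cup y$ lies in the image of $\pi_2(U_0)\to\pi_2(W_0)$, and the claim follows.
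\end{proof}

\subsection{Handles of codimension at least three}
The next lemma stands in for Stallings' engulfing theorem. We deduce it from embedding calculus, which works directly in the smooth category and gives a statement about spaces. We write $\Emb_K$ for embeddings which restrict to the inclusion of $K$.

\begin{lem}\label{lem:calculus}
Assume (E1). Let $K\subset M$ be a region, and let $A$ be obtained from $K$ by attaching handles of index at most $d-3$. Then $\Emb_K(A,M)\to\Emb_K(A,N)$ is a weak equivalence. In particular, if $A\subset N$, then $A$ can be engulfed rel $K$.
\end{lem}

\begin{proof}
Under the assumption on the handles, the convergence theorem of Goodwillie, Klein and Weiss \cite{GW,GK} states that $\Emb_K(A,Y)$ is the homotopy limit of the spaces $\Emb_K(V,Y)$. Here $Y$ is a $d$-manifold containing $K$, and $V$ ranges over the open subsets of $A$ which are disjoint unions of a collar neighbourhood of $K$ and finitely many open discs. Each $\Emb_K(V,Y)$ is equivalent to a framed configuration space of $Y\setminus K$. By (E1), applied to the union of $K$ and a finite set, and by induction over the fibrations which forget a point, these configuration spaces agree for $Y=M$ and $Y=N$. The last assertion follows from isotopy extension.
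\end{proof}

\subsection{Proof of Proposition \ref{prop:high}}
Let $\lambda_0$ be a level; we must engulf $L_0$ rel $K_0$. Choose $\lambda_0<\lambda_1<\lambda_2<\lambda_3$ with consecutive levels as in Lemma \ref{lem:skeleton}. Choose a region $L'$ whose interior contains $L_3$ and the tracks of the relative cells under the three deformations. Put $Y_i=L'\setminus\Int K_i$ and $V_i=L'\setminus L_i$. Cellular approximation gives the following.
\begin{itemize}
\item[$(*)$] For $i\le2$ and a finite CW pair $(P,P_0)$ of dimension at most $2$, every map $(P,P_0)\to(Y_{i+1},V_{i+1})$ is homotopic in $Y_i$, rel $P_0$, into $V_i$.
\end{itemize}

Take a handle decomposition of $L'$ relative to $K_3$, and let $A$ be the union of $K_3$ and the handles of index at most $d-3$. The closure $B$ of $L'\setminus A$ is obtained from a collar of $\partial L'$ by attaching handles of index at most $2$. We shall find an isotopy $g_t$ of $Y_0$, stationary near its boundary, with $g_1(B)\subset V_0$. Then $g_1^{-1}(L_0)\subset A$, and Lemma \ref{lem:calculus} finishes the proof.

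Let $B_1\subset B$ be the union of the collar and the handles of index $0$ and $1$. Homotopy implies isotopy for graphs in these dimensions. So by $(*)$ we may assume, after an isotopy of $Y_2$, that $B_1\subset V_2$.

Let $\Delta$ be the union of the cores of the $2$-handles. By $(*)$ it is homotopic in $Y_1$, rel boundary, to a union of discs $\Delta'\subset V_1$. Since $B_1$ is a neighbourhood of $\partial L'$ and a graph, and $d\geq5$, we may arrange that $\Delta'$ is embedded and that the homotopy avoids $\Int B_1$. A generic such homotopy is an isotopy if $d\ge6$. If $d=5$, it is an isotopy apart from finitely many crossing changes. Each crossing change takes place in an arbitrarily small neighbourhood of the union of the discs and an arc with ends on them.

Let $B_2\subset V_1$ be a regular neighbourhood of $B_1\cup\Delta'$. We claim that $B_1\cup\Delta$ can be isotoped in $Y_1$ into the interior of a manifold $C$ obtained from $B_2$ by attaching $1$-handles. To see this, follow the homotopy backwards from $\Delta'$. At each crossing change, make the associated arc transverse to the boundary of the manifold built so far, and add the parts of the arc lying outside as new $1$-handles.

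After handle slides, the cores of the $1$-handles of $C$ are arcs in $Y_1$ with ends on $\partial B_2\subset V_1$. By $(*)$ they are homotopic in $Y_0$ into $V_0$. By general position with respect to the $2$-dimensional spine of $B_2$, they are isotopic into $V_0$ rel $B_2$. Thus $C$ can be isotoped into $V_0$, and hence so can the regular neighbourhood $B$ of $B_1\cup\Delta$.\qed

\section{Engulfing in low dimensions}

In this section we prove the counterpart of Proposition \ref{prop:high}.

\begin{prop}\label{prop:low}
If $d\le2$ and $f$ satisfies (E1), or if $d=3$ and $f$ satisfies (E1) and (E2), then $f$ is engulfing.
\end{prop}

\begin{lem}\label{lem:boundary}
If $M\subset N$ is a homotopy equivalence, then every region of $N$ whose boundary lies in $M$ is contained in $M$.
\end{lem}

\begin{proof}
The intersection $C$ of the region with $N\setminus M$ is compact and open in $N\setminus M$. So $H_d(N,N\setminus C;\Z/2)$ is a summand of $H_d(N,M;\Z/2)=0$. This forces $C=\emptyset$.
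\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low} for $d\le2$]
For a level $(K,L)$ it suffices to engulf $\partial L$ rel $K$. We treat its components one at a time, deleting from $M$ and $N$ the region $K$ and the components already engulfed. By (E1), we only have to engulf a connected closed two-sided hypersurface when $M\subset N$ is a homotopy equivalence. This is clear for $d\le1$, and for a circle which bounds a disc. An essential circle is homotopic into a compact subsurface $Q\subset M$ with essential boundary. By the bigon criterion \cite{Eps} it can be isotoped off $\partial Q$. It then lies in $Q$ or is parallel to a component of $\partial Q$.
\end{proof}

\subsection{Three-dimensional preliminaries}
For the rest of the section $d=3$. A \emph{surface} is closed, embedded and two-sided, and may be disconnected. It is \emph{incompressible} if each component is $\pi_1$-injective; thus spheres are incompressible. To \emph{puncture} a manifold is to remove the interiors of finitely many disjoint balls, possibly none. We use the following results, for which see \cite{Hem} unless indicated otherwise.
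\begin{enumerate}[label=(T\arabic*)]
\item A surface which is not incompressible has a compressing disc. Disjoint null-homotopic two-sided circles in the boundary of a $3$-manifold bound disjoint discs. These are the loop theorem and Dehn's lemma.
\item Let $X$ be a compact connected $3$-manifold. If it is simply connected, it is a punctured $S^3$. If it is non-orientable with finite fundamental group, it is a punctured $\R P^2\times I$. If a component $G\ne S^2$ of $\partial X$ has $\pi_1G\xrightarrow{\cong}\pi_1X$, it is a punctured $G\times I$. This form of the statements uses \cite{Liv} and Perelman's proof of the Poincar\'e conjecture \cite{MT}.
\item Let $G\neq S^2,\R P^2$ be closed and connected. A compact connected two-sided $\pi_1$-injective proper $2$-submanifold of $G\times I$, with non-empty boundary in $G\times0$, is parallel to a subsurface of $G\times0$ \cite[Proposition 3.1]{Wal}, \cite{Hei}.
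\item For compact $X$, the $\pi_1X$-module $\pi_2X$ is generated by finitely many disjoint spheres and two-sided projective planes. This combines the sphere and projective plane theorems with Kneser--Haken finiteness.
\item A proper arc with one end on a boundary sphere is determined up to isotopy by its homotopy class. This is the light bulb trick: a crossing change is achieved by sliding one strand along the arc and sweeping it over the sphere.
\end{enumerate}

\begin{lem}\label{lem:compress}
Let $K\subset L$ be compact subsets of a $3$-manifold $Y$. There are regions $Q\subset H$ with $K\subset\Int Q$ and $L\subset\Int H$, such that $\partial Q$ is incompressible in $Y\setminus K$ and $H$ is obtained from $Q$ by attaching $1$-handles.
\end{lem}

\begin{proof}
Start with a region $Q$ containing $L$ in its interior. As long as $\partial Q$ has a compressing disc in $Y\setminus K$, cut $Q$ along the disc or add it as a $2$-handle. The sum of $(2-\chi)^2$ over the components of $\partial Q$ decreases, so this terminates. At every stage $L$ can be isotoped rel $K$ into a regular neighbourhood of the union of $Q$ and a finite graph: when cutting, add the core of the removed $1$-handle to the graph. Such a neighbourhood arises from $Q$ by attaching $0$- and $1$-handles. Absorb the $0$-handles into $Q$ and undo the isotopy.
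\end{proof}

Let $N$ be connected and let $G\subset N$ be an incompressible surface. We call the components of its preimage in the universal cover $\wt N$ \emph{walls}, and the parts into which they cut $\wt N$ \emph{chambers}. Walls and chambers are simply connected, and they are the edges and vertices of a tree $T$. If a surface $F$ is transverse to $G$, the parts into which $G$ cuts it are its \emph{pieces}.

\begin{lem}\label{lem:cut}
If $M\subset N$ is a homotopy equivalence and $G\subset M$ is an incompressible surface, then $M\setminus G\to N\setminus G$ is a homotopy equivalence.
\end{lem}

\begin{proof}
We may assume that $N$ is connected. In the universal covers, both complements have simply connected components. The map between them is a homology isomorphism by excision, hence a weak equivalence. Now pass to the quotients by $\pi_1N$.
\end{proof}

\begin{lem}\label{lem:tube}
Let $F\subset M$ be a surface such that $M\setminus F\to N\setminus F$ is a homotopy equivalence. Let $\gamma\subset N$ be an arc with interior disjoint from $F$, joining a sphere component of $F$ to another component. Then $F\cup\gamma$ can be engulfed. Hence so can the surface obtained by tubing $F$ along $\gamma$.
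\end{lem}

\begin{proof}
In $N$ cut along $F$, the arc is homotopic rel ends to an arc in $M$. Apply (T5).
\end{proof}

\subsection{Spheres}

\begin{lem}\label{lem:sphere}
If $M\subset N$ is a homotopy equivalence, every sphere $\Sigma\subset N$ can be engulfed.
\end{lem}

\begin{proof}
We may assume that $N$ is connected. By Lemma \ref{lem:compress}, $\Sigma$ is homotopic into a region of $M$ obtained by attaching $1$-handles to a region $Q$ with incompressible boundary $G$. The homology class of a lift $\wt\Sigma\subset\wt N$ therefore comes from the preimage of $Q$. Isotope $\Sigma$ so that it meets $G$ transversely in as few circles as possible.

\emph{Step 1: $\wt\Sigma$ has at most one piece in each chamber.} The argument is modelled on the normal form of \cite{Hat}. The pieces of $\wt\Sigma$ are the vertices of a tree, which maps to $T$. If this map is not injective, it is not locally injective. So some lifted piece $P$ has two boundary circles $C_0,C_1$ on the same wall. Consider all such configurations, for all lifts of $\Sigma$, together with paths $\beta$ in the wall from $C_0$ to $C_1$. Choose one for which $\beta$ crosses the preimage of $\Sigma$ as few times as possible.

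Then the interior of $\beta$ misses the preimage of $\Sigma$. Indeed, each circle separates the wall, so $\beta$ crosses it at most once. A circle crossed by $\beta$ bounds a piece $P'$ in the chamber of $P$. If $P'=P$, a subpath of $\beta$ contradicts minimality. If $P'\neq P$, then $P'$ separates the chamber and misses $P$. So $\beta$ crosses a second circle of $\partial P'$, and again a subpath contradicts minimality. Since $P$ also separates the chamber, $\beta$ leaves $P$ on the same side at both ends. Let $\alpha\subset P$ be an arc joining the ends of $\beta$.

Project to $N$, keeping the notation. The circles $C_0$ and $C_1$ remain distinct, and they bound discs in $G$. After possibly exchanging them, $C_1$ bounds a disc $D\subset G$ whose interior misses $\beta$ and $C_0$. Let $n$ be the number of circles of $\Sigma\cap D$, including $C_1$. Surger $\Sigma$ along them, innermost first. One recovers $\Sigma$ from the resulting system of spheres by tubing successively along short arcs $a_1,\dots,a_n$ transverse to $D$. The arc $a_1$ corresponds to $C_1$, the later arcs run inside earlier tubes, and each arc joins two different spheres of the system existing at that stage.

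We now tube along different arcs. The arc $a_1'$ starts where $a_1$ does, on the side of $G$ away from $P$. It follows $\beta$ on that side of $G$ and ends on $\Sigma$ next to $C_0$, so it misses $G$. For $i>1$, the arc $a_i'$ starts where $a_i$ does and runs through the new first tube. It emerges on the side of $\Sigma$ opposite to $\beta$, crosses $G$ next to $C_0$, follows $\alpha$ along $P$, and ends where $a_i$ does. Arcs belonging to nested circles are routed through the corresponding nested tubes. Each $a_i'$ with $i>1$ crosses $G$ once. So the resulting sphere $\Sigma'$ meets $G$ in one circle fewer than $\Sigma$.

Finally, $\Sigma'$ is isotopic to $\Sigma$. Suppose inductively that an ambient isotopy identifies the two systems obtained after $i-1$ tubings, compatibly with the lifts. Then $a_i$ and $a_i'$ lift to arcs joining the same two lifted spheres. The complement of the lifted system has simply connected components, so the arcs are homotopic in the complement of the system, with ends sliding on the spheres. By (T5) they are isotopic, which completes the induction. This contradicts the choice of $\Sigma$.

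\emph{Step 2.} Surger $\Sigma$ along all circles of $\Sigma\cap G$, innermost first, to get disjoint spheres $\Sigma_j$ missing $G$. By Lemmas \ref{lem:cut} and \ref{lem:tube}, it suffices to engulf their union. Those lying in $Q$, or in a compact component of $N\setminus\Int Q$, are in $M$ by Lemma \ref{lem:boundary}.

Suppose that $\Sigma_j$ lies in a non-compact component $R$ of $N\setminus\Int Q$. Let $\wt\Sigma_j$ be its lift arising from $\wt\Sigma$, in a chamber $\wt R$. By Step 1, the map $H_2(\wt N)\to H_2(\wt R,\partial\wt R)$ sends $[\wt\Sigma]$ to $[\wt\Sigma_j]$. This map kills the classes coming from the preimage of $Q$. So $\wt\Sigma_j$ cuts off a compact part $\wt V_j$ of $\wt R$, which is a punctured ball by (T2).

Since $\wt R$ is non-compact, compact parts cut off by disjoint spheres are nested or disjoint. No translate of $\wt V_j$ is properly contained in $\wt V_j$. Hence $\wt V_j$ is disjoint from its translates, and projects to a punctured ball $V_j\subset R$ bounded by $\Sigma_j$ and components of $G$. The $V_j$ are again nested or disjoint; keep only the maximal ones.

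If $V_j$ has punctures, then $\Sigma_j$ is obtained by successively tubing parallel copies of them. So by Lemmas \ref{lem:cut} and \ref{lem:tube} we can engulf the union of $G$ and these $\Sigma_j$. The remaining $V_j$ are balls, which can then be shrunk and moved into $M$ in the complement of that surface. Now every $\Sigma_j$ lies in a region with boundary in $M$, and we conclude by Lemma \ref{lem:boundary}.
\end{proof}

Let $F$ be a surface and $E'$ a disc with $E'\cap F=\partial E'$, such that $\partial E'$ bounds a disc $E\subset F$. We call replacing $E$ by $E'$ a \emph{disc swap}. Its inverse is also a disc swap, and it does not change the induced map on fundamental groups. Pushing part of $F$ across a punctured product whose interior misses $F$ is a composite of isotopies and disc swaps, with one swap for each puncture.

\begin{lem}\label{lem:swap}
Let $F\subset M$ be a surface such that $M\setminus F\to N\setminus F$ is a homotopy equivalence. Any surface obtained from $F$ by a disc swap can be engulfed.
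\end{lem}

\begin{proof}
The new surface is isotopic to the result of tubing $F$ to a disjoint copy $\Sigma$ of the sphere $E\cup E'$. By Lemma \ref{lem:sphere}, applied to $M\setminus F\subset N\setminus F$, we may assume that $\Sigma\subset M$. Now apply Lemma \ref{lem:cut} to $\Sigma$, and Lemma \ref{lem:tube} to $F\sqcup\Sigma$.
\end{proof}

\subsection{Incompressible surfaces}

\begin{lem}\label{lem:parallel}
Let $G_0$ be a closed $\pi_1$-injective boundary component of a connected $3$-manifold $R$. Let $F\subset\Int R$ be a connected incompressible surface, not a sphere, with $\pi_1F$ conjugate into $\pi_1G_0$. Then $F$ and $G_0$ cobound a punctured product.
\end{lem}

\begin{proof}
We may replace $R$ by a compact submanifold in which the hypotheses still hold. In its universal cover, $\Lambda=\pi_1F$ preserves a lift $\wt F$ of $F$ and a lift $\wt G_0$ of $G_0$. It also preserves each of the finitely many lifts of $F$ separating these two. Replace $\wt F$ by the one nearest to $\wt G_0$. Then $\wt F$ and $\wt G_0$ lie in the boundary of the universal cover $\wt X$ of a component $X$ of $R$ cut along $F$.

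By (T4) there is a system $S$ of disjoint spheres and two-sided projective planes in $\Int X$ which, together with the spheres and projective planes of $\partial X$, generates $\pi_2X$. Choose one with as few projective planes as possible.

The boundary components $\wh F=\wt F/\Lambda$ and $\wh G=\wt G_0/\Lambda$ of $\wh X=\wt X/\Lambda$ have fundamental group $\Lambda$. So they are closed, and both represent the generator of $H_2(\Lambda;\Z/2)$. The class $[\wh F]+[\wh G]\in H_2(\wh X;\Z/2)$ therefore comes from $H_2(\wt X;\Z/2)$. Hence there is a compact submanifold $C\subset\wh X$ bounded by $\wh F$, $\wh G$ and some spheres lying over $S\cup\partial X$.

Cut $\wh X$ along the preimage of $S$, and let $V$ be the component containing $\wh F$. It lies in $C$ and has fundamental group $\Lambda$, so by (T2) it is a punctured $\wh F\times I$. It finitely covers a component $V_0$ of $X$ cut along $S$. The second non-spherical boundary component of $V$ either lies over $S$ or equals $\wh G$.

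If $\Lambda$ is infinite, this component is $\wh G$. Then the preimage in $V$ of the boundary component $F$ of $V_0$ is connected. So $\pi_1F\to\pi_1V_0$ is an isomorphism, and by (T2) $V_0$ is a punctured product between $F$ and $G_0$.

If $\Lambda=\Z/2$, then $V_0$ is a punctured $\R P^2\times I$ by (T2), and $V=V_0$. If its second projective plane belonged to $S$, it could be omitted from $S$, since its class is generated by those of $F$ and the punctures. So that plane is $G_0$.
\end{proof}

\begin{prop}\label{prop:surface}
If $M\subset N$ is a homotopy equivalence of $3$-manifolds, every incompressible surface $F\subset N$ can be engulfed.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cut} we can engulf one component at a time. So assume that $F$ and $N$ are connected and, by Lemma \ref{lem:sphere}, that $F$ is not a sphere. By Lemmas \ref{lem:cut} and \ref{lem:swap}, we are free to modify $F$ by isotopies and disc swaps.

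As before, $F$ is homotopic into a region of $M$ obtained by attaching $1$-handles to a region $Q$ with incompressible boundary $G$. The group $\Lambda=\pi_1F$ is freely indecomposable and not infinite cyclic. By Kurosh's theorem it fixes a vertex $v$ of $T$ lying over a component of $Q$. Let $\wt F$ be the lift of $F$ preserved by $\Lambda$. Modify $F$ so that it meets $G$ transversely in as few circles as possible.

A circle of $F\cap G$ which bounds a disc in one of the two surfaces does so in both. If there were such circles, a swap with an innermost disc in $G$ would remove some. So all the circles are essential, and all pieces of $F$ are $\pi_1$-injective.

\emph{Step 1: $F\cap G=\emptyset$.} Suppose not; we argue as in \cite{Wal}. The image of $\wt F$ in $T$ is bounded, since $\Lambda$ fixes $v$ and acts cocompactly on $\wt F$. A piece of $\wt F$ farthest from $v$ has its whole boundary on one wall, namely the one leading towards $v$. Let $P$ be its image in $N$. It lies in a component $R$ of $N$ cut along $G$, with boundary in a component $G_0$ of $\partial R$. The component of the preimage of $G_0\cup P$ in the chamber which contains that wall contains no other wall. So the image of $\pi_1(G_0\cup P)$ in $\pi_1R$ is $\pi_1G_0$.

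Take a regular neighbourhood of $G_0\cup P$ in $R$. Compress its frontier in $R\setminus P$ as in Lemma \ref{lem:compress}, always keeping the component which contains $G_0\cup P$. This never enlarges the image of the fundamental group in $\pi_1R$. The resulting manifold $A$ has frontier incompressible in $R\setminus P$, hence in $R$, because $P$ is $\pi_1$-injective. Thus $\pi_1A$ injects into $\pi_1R$, and $\pi_1G_0\to\pi_1A$ is an isomorphism. By (T2), $A$ is a punctured $G_0\times I$.

Make $F$ disjoint from the puncturing spheres by disc swaps; this changes neither $P$ nor $F\cap G$. By (T3), $P$ and a subsurface of $G_0$ cobound a punctured product in $A$. Any other piece of $F$ meeting this product lies inside it, and (T3) applies to that piece as well. Pushing an innermost such piece across its punctured product, and then across $G_0$, reduces $F\cap G$. This is a contradiction.

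\emph{Step 2.} Now $\wt F$ lies in a single chamber, corresponding to a vertex $w$ fixed by $\Lambda$. If $w$ lies over $Q$, then $F\subset M$. Otherwise $w\neq v$, so $\Lambda$ fixes the edge at $w$ leading towards $v$. By Lemma \ref{lem:parallel}, $F$ cobounds a punctured product with a component of $G$. Pushing $F$ across this product moves it into $M$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:low} for $d=3$}
Let $\lambda=(K,L)$ be a level, and choose $\mu=(K',L')$ as in Lemma \ref{lem:skeleton}. Let $r$ be the final map of the deformation. It sends the relative $2$-skeleton of $(W_\mu,U_\mu)$ into $U_\lambda$ and is the identity on $U_\mu$. By Lemma \ref{lem:compress} there is a region $H$ whose interior contains $L'$ and the images under $r$ of the finitely many relative cells, and which is obtained by attaching $1$-handles to a region $Q\supset K'$ with $\partial Q$ incompressible in $N\setminus K'$.

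Let $D_1,\dots,D_n$ be the cocores of these handles. They lie in $H\setminus K'$ and have boundary in $\partial H\subset U_\mu$. Deforming them into the relative $2$-skeleton and applying $r$ shows that each $\partial D_i$ is null-homotopic in $H\setminus\Int L$. By (T1) these circles bound disjoint discs $D_i'\subset H\setminus L$. Cutting $H$ along the $D_i'$ gives a region $Q'\supset L$.

Both systems of discs lie in $H\setminus K$. We pass from the first to the second by repeatedly replacing a subdisc of some $D_i$ by an innermost subdisc of some $D_j'$. Each replacement changes the boundary of the cut manifold by two disc swaps, one for each side of $D_i$. Thus $\partial Q'$ is obtained from $\partial Q$ by isotopies and disc swaps in $N\setminus K$.

By Proposition \ref{prop:surface}, applied to $M\setminus K'\subset N\setminus K'$, the surface $\partial Q$ can be engulfed rel $K'$. Now apply Lemma \ref{lem:swap} repeatedly to $M\setminus K\subset N\setminus K$; its hypothesis holds for every surface by (E1). It follows that $\partial Q'$ can be engulfed rel $K$. By Lemma \ref{lem:boundary}, so can $Q'\supset L$.\qed

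\section{Conservativity}

\begin{thm}\label{thm:criterion}
For $d\neq4$, an embedding $f$ is isotopic to a diffeomorphism if and only if $\proEnd(f)$ is invertible, if and only if $f$ satisfies (E1) and (E2).
\end{thm}

\begin{proof}
The first condition implies the second by functoriality. The second implies the third by Lemma \ref{lem:translate}. The third implies the first by Propositions \ref{prop:high} and \ref{prop:low} and Lemma \ref{lem:limit}.
\end{proof}

\begin{thm}\label{thm:conservative}
Each of the functors $c_d$ and $\proEnd$ is conservative if and only if $d\neq4$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:reduce} it suffices to consider $\proEnd$, and for $d\ne4$ we apply Theorem \ref{thm:criterion}. For $d=4$, let $N$ be homeomorphic but not diffeomorphic to $\R^4$ \cite{Gom}, and let $f\colon\R^4\hookrightarrow N$ be a chart. Take the $K_i$ to be round balls. The pro-space $\{N\setminus L_i\}$ depends only on the topology of $N$, so we may compute it with the balls of a homeomorphism $N\cong\R^4$. All spaces in \eqref{eq:cospan} are then homotopy equivalent to $S^3$, and all maps are homology isomorphisms. So $\proEnd(f)$ is invertible, while $f$ is not, by (M3).
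\end{proof}

\begin{rem}\label{rem:sharp}
Neither (E1) nor (E2) can be omitted, even for homotopy equivalences. A chart in the Whitehead manifold satisfies (E1) but not (E2). So does a chart in the interior of a compact contractible manifold of dimension at least $4$ with non-simply connected boundary. The standard embedding of the Whitehead manifold in $\R^3$ satisfies (E2) but not (E1).
\end{rem}

\begin{rem}
The four-dimensional counterexample is not a morphism of $\Bord_4$. Conservativity of $c_4$ on this subcategory asks whether every smooth $4$-dimensional $h$-cobordism is invertible. This question is recorded as open in \cite{HJ}, and we do not decide it.
\end{rem}

\section{Products with the real line}

\begin{thm}\label{thm:product}
Let $f\colon M\subset N$ be an embedding in $\Mfld_d$, for any $d$. Then $f\times\mathrm{id}_\R$ is isotopic to a diffeomorphism if and only if $f$ is a homotopy equivalence.
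\end{thm}

The forward implication is clear. For the converse we assume that $f$ is a homotopy equivalence and, treating components separately, that $N$ is connected. Put $\pi=\pi_1N$.

\begin{lem}\label{lem:stable}
The embedding $f\times\mathrm{id}_\R$ satisfies (E1) and (E2).
\end{lem}

\begin{proof}
It suffices to consider compact sets of the form $K\times[-b,b]$ with $K$ a region. As in \cite{Gui}, the complement of such a set in $N\times\R$ is naturally equivalent to the homotopy pushout
\[
X_K(N)=N\cup_{N\setminus K}N.
\]
The homotopy fibre of $X_K(N)\to N$ is the unreduced suspension of the homotopy fibre $\Phi_N$ of $N\setminus K\to N$. The same holds for $M$ when $K\subset M$.

For (E1), we may compute $\Phi_M$ and $\Phi_N$ in the universal covers. By excision, $\wt M\setminus\wt K\to\wt N\setminus\wt K$ is a homology isomorphism. The base $\wt M\simeq\wt N$ is simply connected, so the relative Serre spectral sequence shows that $\Phi_M\to\Phi_N$ is a homology isomorphism. Its unreduced suspension is then a weak equivalence, and hence so is $X_K(M)\to X_K(N)$.

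For (E2), consider the $\pi$-set $\sigma(K)=\pi_0(\wt N\setminus\wt K)$ and the covering $S_K\to N$ with fibre $\sigma(K)$. By van Kampen's theorem, the natural map $X_K(N)\to N\cup_{S_K}N$ is an equivalence on fundamental groupoids.

Apply Lemma \ref{lem:duality} with $K_0=\emptyset$, in degrees $0$ and $1$. For every level $(K,L)$ of $f$ it gives a larger level $(K',L')$ with two properties. The image of $\sigma(K')$ in $\sigma(K)$ is contained in that of $\sigma(L)$. And two elements of $\sigma(L')$ which agree in $\sigma(K')$ agree in $\sigma(L)$. Doing this twice gives a level $(K'',L'')$ and a well-defined equivariant diagonal
\[
\begin{tikzcd}
\sigma(L'')\arrow{r}\arrow{d}&\sigma(L)\arrow{d}\\
\sigma(K'')\arrow{r}\arrow[dashed]{ur}&\sigma(K),
\end{tikzcd}
\]
obtained by mapping to $\sigma(K')$, lifting to $\sigma(L')$ and mapping to $\sigma(L)$. It induces a strict diagonal in the corresponding square of the spaces $N\cup_{S}N$. Passing to fundamental groupoids gives (E2).
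\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
For $d\neq3$, combine Lemma \ref{lem:stable} with Theorem \ref{thm:criterion}.

For $d=3$ the product has the excluded dimension, and we show directly that $f\times\mathrm{id}_\R$ is engulfing. We must engulf $L^+=L\times[-a,a]$ rel $K^+=K\times[-b,b]$, where $(K,L)$ is a level of $f$ and $a>b$. We are free to enlarge $K$ and then $L$. By Lemma \ref{lem:compress}, we may assume that $K$ is obtained by attaching $1$-handles to a region $Q$ with $\partial Q$ incompressible in $M$. Likewise we may assume that $L$ is obtained by attaching $1$-handles to a region $Q'\supset Q$ with $\partial Q'$ incompressible in $N\setminus Q$. Put $Q^+=Q\times[-b,b]$.

By Lemma \ref{lem:cut}, $M\setminus Q\to N\setminus Q$ is a homotopy equivalence. So Proposition \ref{prop:surface} and Lemma \ref{lem:boundary} engulf $Q'$ rel $Q$. The manifold $L^+$ is obtained from $Q'\times[-a,a]$ by attaching four-dimensional $1$-handles. By Lemmas \ref{lem:stable} and \ref{lem:calculus}, these can be engulfed in turn. We obtain a path $p$ in $\Emb_{Q^+}(L^+,N\times\R)$ from the inclusion to an embedding $e$ with image in $M\times\R$.

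It remains to make this path stationary on $K^+$. Since $K^+$ is obtained from $Q^+$ by attaching $1$-handles, Lemma \ref{lem:calculus} shows that
\[
\Emb_{Q^+}(K^+,M\times\R)\longrightarrow\Emb_{Q^+}(K^+,N\times\R)
\]
is a weak equivalence. So the restriction of $p$ to $K^+$ is homotopic, rel endpoints, to a path $q$ of embeddings into $M\times\R$. By isotopy extension, the reverse of $q$ lifts to a path in $\Emb_{Q^+}(L^+,M\times\R)$ starting at $e$. The concatenation of $p$ with this lift restricts on $K^+$ to a null-homotopic loop. As restriction to $K^+$ is a fibration, the concatenation deforms, rel endpoints, to a path in $\Emb_{K^+}(L^+,N\times\R)$. This path ends at an embedding into $M\times\R$, so $L^+$ can be engulfed rel $K^+$. Lemma \ref{lem:limit} completes the proof.
\end{proof}

\end{document}
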